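\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\St}{\mathcal S}
\newcommand{\Er}{\mathcal R}
\newcommand{\N}{\mathcal N}
\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\Dt}{\partial_t}
\newcommand{\eb}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Quintic hyperbolic Cahn-Hilliard-Oono equation]{Global well-posedness and attractors for the quintic hyperbolic Cahn-Hilliard-Oono equation in $\R^3$}
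\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Cahn-Hilliard-Oono equation with inertial term in $\R^3$ for non-linearities of the critical, quintic, growth rate. For arbitrary data of finite energy we obtain global well-posedness, a dissipative estimate, and a smooth global attractor of finite fractal dimension. This was previously known for sub-quintic non-linearities. The key step is a space-time bound for an energy-critical Schr\"odinger equation which does not conserve mass. It rests on a Morawetz estimate whose weight is built, by means of a Monge-Amp\`ere equation, along the path of the concentrating solution.
\end{abstract}

\subjclass[2020]{35B40, 35B41, 35B45, 35Q55}
\keywords{Hyperbolic Cahn-Hilliard-Oono equation, critical growth, attractors, Morawetz estimates, unique continuation}
\maketitle
\tableofcontents

\section{Introduction}\label{s1}
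The Cahn-Hilliard equation
\[
\Dt u+\Delta(\Delta u-f(u)+g)=0
\]
is the basic model of phase separation in binary mixtures. Two of its modifications concern us here. The term $\alpha u$, $\alpha>0$, which goes back to Oono and Puri \cite{OP}, describes long-range interactions and damps the low frequencies in unbounded domains. The inertial term $\Dt^2u$ was proposed for rapid spinodal decomposition, see \cite{GJ}. It destroys the parabolic smoothing. Energy methods then give a satisfactory theory in two dimensions \cite{GSZ}, but in three dimensions they have not given even the uniqueness of energy solutions, see \cite{GSZ3}.

With both terms present, one arrives at the hyperbolic Cahn-Hilliard-Oono (CHO) equation
\begin{equation}\label{CHO}
\Dt^2u+\Dt u+\Delta(\Delta u-f(u)+g)+\alpha u=0,\quad x\in\R^3,\qquad \xi_u\big|_{t=0}=\xi_0,
\end{equation}
where $\xi_u:=(u,\Dt u)$. Its first and second energy spaces are
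\[
\E:=[\dot H^1\cap\dot H^{-1}]\times\dot H^{-1},\qquad
\E_2:=[\dot H^3\cap\dot H^{-1}]\times[\dot H^1\cap\dot H^{-1}],
\]
and $\|\xi_u\|_\E^2:=\|\Dt u\|^2_{\dot H^{-1}}+\|u\|^2_{\dot H^1}+\alpha\|u\|^2_{\dot H^{-1}}$. Savostianov and Zelik \cite{SZ1} discovered that the Strichartz estimates for the Schr\"odinger equation apply to \eqref{CHO}. They assumed that $|f''(u)|\le C(1+|u|^{3-\kappa})$ with $\kappa>0$. They proved global well-posedness among the solutions with $u\in L^4_{loc}(L^\infty)$ and constructed a global attractor bounded in $\E_2$. In \cite{SZ2} they showed that its dimension is finite. The critical case $\kappa=0$ was posed as an open problem in \cite[Section 6]{SZ1}, the missing ingredient being a non-concentration estimate. We are not aware of any later progress on it. For the damped quintic wave equation, where such an estimate is classical, see \cite{KSZ}.

The purpose of this paper is to treat the critical case. We assume that $f\in C^2(\R)$ and its primitive $F(u):=\int_0^uf(v)\,dv$ satisfy
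\begin{equation}\label{f}
\begin{cases}
1.\ \ f(u)u\ge0;\\
2.\ \ F(u)\le Lf(u)u+Ku^2;\\
3.\ \ |f''(u)|\le C(1+|u|^3);\\
4.\ \ \liminf_{|u|\to\infty}u^{-6}\,(f(u)u-2F(u))\ge0,
\end{cases}
\end{equation}
with positive constants $L,K,C$. Conditions 1--3 are those of \cite{SZ1} with $\kappa=0$. Condition 4 is an additional assumption, of the kind that Morawetz identities usually require. It holds automatically whenever $f(u)/u^5$ has limits as $u\to\pm\infty$. Thus it excludes none of the non-linearities of \cite{SZ1} and no quintic polynomial. It also holds if $f(u)/u$ is non-decreasing in $|u|$ for large $|u|$. Our main result reads as follows.

\begin{theorem}\label{main}
Let $\alpha>0$, $g\in\dot H^1(\R^3)$ and let $f$ satisfy \eqref{f}. Then, for every $\xi_0\in\E$, problem \eqref{CHO} has exactly one solution with $\xi_u\in C([0,\infty);\E)$. It satisfies
\begin{equation}\label{dis}
\|\xi_u(t)\|_\E+\|u\|_{L^4(t,t+1;L^\infty)}\le Q(\|\xi_0\|_\E)e^{-\gamma t}+Q(\|g\|_{\dot H^1}),\quad t\ge0,
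\end{equation}
where $\gamma>0$ and the increasing function $Q$ depend only on $f$ and $\alpha$. The solution semigroup $S(t):\E\to\E$ has a global attractor $\A$. This attractor is bounded in $\E_2$ and has finite fractal dimension in $\E$.
\end{theorem}

Note that no Strichartz norm enters the uniqueness class.

At small scales the function $U=u+i(-\Delta)^{-1}\Dt u$ is governed by the model equation
\begin{equation}\label{NLS}
i\Dt U+\Delta U=h(\re U),
\end{equation}
the main example being $h(z)=z^5$. Fix $C_0>0$. Let $\N$ be the class of $h\in C^1(\R)$ with locally Lipschitz derivative such that
\begin{equation}\label{h}
h(0)=h'(0)=0,\qquad |h''(z)|\le C_0|z|^3\ \text{ a.e.},\qquad 0\le 2H(z)\le zh(z),
\end{equation}
where $H(z):=\int_0^zh$. Most of the paper is devoted to the next result.

\begin{theorem}\label{model}
For every $h\in\N$ and $U_0\in\dot H^1(\R^3)$, the solution of \eqref{NLS} with $U(0)=U_0$ is global and
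\[
\|\nabla U\|_{L^\infty(\R;L^2)}+\|\nabla U\|_{L^2(\R;L^6)}\le Q(\|U_0\|_{\dot H^1}),
\]
where the increasing function $Q$ depends only on $C_0$.
\end{theorem}

For the non-linearity $|U|^4U$ this is the theorem of Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT}. See \cite{Bou} for the radial case and \cite{ChH} for recent work on the focusing equation. These works rely on the conservation of mass. In particular, the interaction Morawetz estimate, which handles non-radial solutions, is derived from it. For \eqref{NLS} we have instead
\[
\Dt|U|^2+2\dv\im(\bar U\nabla U)=-2h(\re U)\im U,
\]
and the source term is critical and has no sign. The same structure occurs in the generalized Boussinesq equation, for which Chen, Guo and Shao \cite{CGS} proved large data scattering in the radial, subcritical case.

Our argument uses only energy and momentum. By the method of Kenig and Merle \cite{KM}, it is enough to exclude a solution which stays concentrated in a ball with centre $x(t)$ and radius $\lambda(t)$. We make no attempt to control $x(t)$. Instead we use the fact that the region swept out by these balls has small \emph{volume}, and construct a Morawetz multiplier which expands on this region and whose size is the cubic root of the volume. The idea of testing a stress tensor with the gradient of a solution of a Monge-Amp\`ere equation is taken from Serre's compensated integrability \cite{Ser}; see also \cite{DR} for a related obstruction to concentration. Serre's inequality does not apply directly, since the stress tensor of \eqref{NLS} is not pointwise positive. Lemmas \ref{weight} and \ref{mor} overcome this difficulty. The resulting estimate leaves only the self-similar regime $\lambda(t)\sim\sqrt t$, which we exclude by unique continuation.

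The plan of the paper is the following. Section \ref{s2} collects the linear estimates and the local theory. Theorem \ref{model} is proved in Sections \ref{s3}--\ref{s5}. In Section \ref{s6} we deduce the well-posedness and dissipativity of \eqref{CHO}. The attractor is constructed in Section \ref{s7}, and its smoothness and dimension are studied in Section \ref{s8}. Section \ref{s9} contains some comments and the questions left open.

\section{Preliminaries: linear estimates and the local theory}\label{s2}
We write $\|\cdot\|_p$ for the norm of $L^p(\R^3)$, $(a,b):=\re\int a\bar b\,dx$ and $\langle x\rangle:=(1+|x|^2)^{1/2}$. We denote by $P_{\le\kappa}$ and $P_{>\kappa}$ the Fourier projectors onto $\{|\xi|\le\kappa\}$ and $\{|\xi|>\kappa\}$, and by $B_R$ the ball $B(0,R)$. Recall that $\dot H^1\subset L^6$ and $L^{6/5}\subset\dot H^{-1}$. The real parts of $U,V,Y$ are denoted by $u,v,y$. On a time interval $J$ we use the norms
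\begin{gather*}
\|U\|_{\St(J)}:=\|\nabla U\|_{L^\infty L^2}+\|\nabla U\|_{L^2L^6},\qquad
\|G\|_{\Er(J)}:=\|\nabla G\|_{L^1L^2+L^2L^{6/5}},\\
\|U\|_{W(J)}:=\|\nabla U\|_{L^{10}L^{30/13}},\qquad \|U\|_{Z(J)}:=\|U\|_{L^{10}L^{10}}.
\end{gather*}
Elements of $\St(J)$ are required to be continuous in $\dot H^1$. Interpolation, the Sobolev embedding and the inequality $\|U\|_\infty^2\le C\|U\|_6\|\nabla U\|_6$ give $\|U\|_Z\le C\|U\|_W$ and
\begin{equation}\label{emb}
\|U\|_W+\|U\|_{L^4C_0}+\|U\|_{L^{16}L^8}+\|\nabla U\|_{L^{8/3}L^4}\le C\|U\|_{\St}.
\end{equation}
Here $C_0(\R^3)$ is the space of continuous functions vanishing at infinity. We also use the dispersive estimate $\|e^{it\Delta}\phi\|_p\le C|t|^{-3(1/2-1/p)}\|\phi\|_{p'}$, $p\ge2$, and the following known results.

\begin{proposition}\label{lin}
In parts 1 and 2, let $i\Dt U+\Delta U=G$ on $J\ni t_0$.

1. (Strichartz estimate \cite{KT}.) With $C$ independent of $J$,
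\[
\|U\|_{L^\infty L^2}+\|U\|_{L^2L^6}\le C(\|U(t_0)\|_2+\|G\|_{L^1L^2+L^2L^{6/5}}).
\]
Hence $\|U\|_{\St(J)}\le C(\|U(t_0)\|_{\dot H^1}+\|G\|_{\Er(J)})$.

2. (Local smoothing \cite{BK,CS}.) For $\sigma>1/2$ and for bounded $J$,
\begin{gather}
\|\langle x\rangle^{-\sigma}|\nabla|^{1/2}e^{it\Delta}\phi\|_{L^2(\R\times\R^3)}\le C_\sigma\|\phi\|_2,\label{ls1}\\
\|U\|_{L^2(J;H^{3/2}(B_R))}\le C_{J,R}(\|U(t_0)\|_{\dot H^1}+\|G\|_{L^1(J;\dot H^1)}).\label{ls2}
\end{gather}

3. (Existence of a profile \cite{Ker}.) Let $\phi_n$ be bounded in $\dot H^1$ and $\|e^{it\Delta}\phi_n\|_{Z(\R)}\ge c>0$. Then there are $t_n,x_n,\lambda_n$ such that a subsequence of $\lambda_n^{1/2}(e^{it_n\Delta}\phi_n)(x_n+\lambda_n\cdot)$ has a non-zero weak limit in $\dot H^1$.

4. (Kenig, Ponce and Vega \cite{KPV}; see \cite[Lemma 1]{EKPV}.) There are $\eb_*,C>0$ with the following property. Let $\Theta\in C([0,1];L^2)$ solve $i\Dt\Theta+\Delta\Theta=\mathcal V\Theta+G$, where $\mathcal V$ is complex valued and $\|\mathcal V\|_{L^1L^\infty}\le\eb_*$. Then, for all $\mu\in\R$ for which the right-hand side is finite,
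\[
\sup_{t}\|e^{\mu x_1}\Theta(t)\|_2\le C\big(\|e^{\mu x_1}\Theta(0)\|_2+\|e^{\mu x_1}\Theta(1)\|_2+\|e^{\mu x_1}G\|_{L^1L^2}\big).
\]
\end{proposition}

We turn to \eqref{NLS}. Its solutions are always understood to belong to $\St(J)$ on compact intervals $J$. The class $\N$ is compact in $C^1_{loc}(\R)$. If $U$ is a solution, then so is $\bar U(-t)$. Also,
\begin{equation}\label{scal}
\lambda^{1/2}U(t_0+\lambda^2t,x_0+\lambda x)
\end{equation}
solves \eqref{NLS} with the non-linearity $\lambda^{5/2}h(\lambda^{-1/2}z)$, which again belongs to $\N$. This scaling preserves the norms $\St$, $W$, $Z$ and the energy
\[
E_h(U):=\tfrac12\|\nabla U\|_2^2+\int H(u)\,dx .
\]

\begin{lemma}\label{loc}
The following holds uniformly in $h\in\N$.

1. Each $U(t_0)\in\dot H^1$ determines a unique maximal solution, and its energy is constant. One may prescribe the limit of $e^{-it\Delta}U(t)$ at $+\infty$ or at $-\infty$ instead of $U(t_0)$. The $\St$-norm of a solution is bounded in terms of its $Z$-norm and energy. The $Z$-norm is infinite near a finite endpoint of the lifespan.

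2. For every $A$ there are $\eb_0,C>0$ with the following property. Let $\|U_1\|_{\St(J)}\le A$, $U_2\in\St_{loc}(J)$, $t_0\in J$ and $e_j:=i\Dt U_j+\Delta U_j-h(u_j)$. If
\[
\eb:=\|U_1(t_0)-U_2(t_0)\|_{\dot H^1}+\|e_1-e_2\|_{\Er(J)}\le\eb_0,
\]
then $\|U_1-U_2\|_{\St(J)}\le C\eb$.
\end{lemma}
\begin{proof}
This is the usual critical theory, cf.\ \cite{KV}. By \eqref{h} and H\"older's inequality with target space $L^2L^{6/5}$,
\begin{equation}\label{nl}
\begin{aligned}
\|h(u)\|_\Er&\le C\|U\|_Z^4\|U\|_W,\\
\|h(u_1)-h(u_2)\|_\Er&\le C(\|U_1\|_W+\|U_2\|_W)^4\|U_1-U_2\|_W.
\end{aligned}
\end{equation}
So Duhamel's map is a contraction on any interval, bounded or not, where the free evolution has small $W$-norm. Splitting into intervals with small $Z$-norm gives the bound in $\St$, and with it the continuation of the solution. Next, $h(u)\in L^1_{loc}\dot H^1$ by \eqref{emb} and $\Dt u=-\Delta\im U$. Mollification therefore gives
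\[
\frac d{dt}\int H(u)\,dx=(\nabla h(u),\nabla\im U)=-\frac12\frac d{dt}\|\nabla U\|_2^2 .
\]
For part 2, split $J$ into a number of intervals, depending only on $A$, on which $\|U_1\|_W\le\eta\ll1$. On each of them $d:=\|U_1-U_2\|_\St$ satisfies $d\le C(d_0+\eb)+C(\eta+d)^4d$, where $d_0$ is the initial difference. Continuity and induction finish the proof.
\end{proof}

We record two consequences. First, taking the free evolution as $U_1$, we see that
\begin{equation}\label{small}
\|U(0)\|_{\dot H^1}\le A,\quad \|e^{it\Delta}U(0)\|_{Z(J)}\le\delta(A)\quad\Longrightarrow\quad\|U\|_{\St(J)}\le C(A)
\end{equation}
for $J\ni0$. Second, if $h_n\to h$ in $\N$ and $U\in\St(J)$, then $h_n(u)\to h(u)$ in $\Er(J)$ by dominated convergence. Hence the solution depends continuously on $(U(t_0),h)$ in $\St(J)$, on every $J$ where its norm is finite.

\section{The model equation: reduction to a compact solution}\label{s3}
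This section follows the induction on energy of \cite{Bou}, in the form given to it in \cite{KM,KV}. The only difference is that the non-linearity changes under rescaling.

\begin{definition}
A maximal solution $U$ of \eqref{NLS} with lifespan $I$ is \emph{compact} if there are $\lambda(t)>0$, $x(t)\in\R^3$ and a compact set $\K\subset\dot H^1\setminus\{0\}$ such that
$\lambda(t)^{1/2}U(t,x(t)+\lambda(t)\,\cdot)\in\K$ for all $t\in I$.
\end{definition}

\begin{proposition}\label{crit}
If Theorem \ref{model} fails, then \eqref{NLS} has a compact solution for some $h\in\N$.
\end{proposition}
\begin{proof}
Let $\Lambda(E)$ be the supremum of the $Z$-norms of all solutions with $h\in\N$ and energy at most $E$. Put $E_c:=\sup\{E:\Lambda(E)<\infty\}$. Then $E_c>0$ by \eqref{small}, and $E_c<\infty$ by assumption. We first prove the following claim.

\emph{Let $U_n$ be maximal solutions with non-linearities $h_n\in\N$ and $\limsup E_{h_n}(U_n)\le E_c$. Suppose that their $Z$-norms on $\{t\ge0\}$ and on $\{t\le0\}$ tend to infinity or are infinite. Then a subsequence of $U_n(0)$ converges in $\dot H^1$, modulo dilations and translations, to a non-zero limit.}

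By \eqref{small}, part 3 of Proposition \ref{lin} applies to $U_n(0)$. Rescale by \eqref{scal} and pass to a subsequence. The initial time becomes $s_n$, where either $s_n\equiv0=:s_\infty$ or $s_n\to s_\infty=\pm\infty$. Moreover $h_n\to h$ and
\[
U_n(s_n)=e^{is_n\Delta}(\phi+R_n),\qquad \phi\ne0,\qquad R_n\rightharpoonup0\ \text{ in }\dot H^1 .
\]
Let $V$ be the solution with non-linearity $h$ such that $e^{-is\Delta}V(s)\to\phi$ as $s\to s_\infty$. Let $Y_n$ be the solution with non-linearity $h_n$ and $Y_n(s_n)=e^{is_n\Delta}R_n$. Then
\begin{equation}\label{dec}
E_{h_n}(U_n)=E_h(V)+E_{h_n}(Y_n)+o(1).
\end{equation}
For the quadratic part this follows from $R_n\rightharpoonup0$. For the potential part use
$|H_n(a+b)-H_n(a)-H_n(b)|\le C(|a|^5|b|+|a||b|^5)$. The integral of the right-hand side tends to zero, because $\|e^{is_n\Delta}\phi\|_6\to0$ if $s_\infty=\pm\infty$, and $R_n\to0$ in $L^5_{loc}$ if $s_\infty=0$.

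Suppose that $\liminf\|R_n\|_{\dot H^1}>0$. By \eqref{dec}, the energies of $V$ and $Y_n$ are at most $E_c-\delta$ for some $\delta>0$ and large $n$. So these solutions are global and bounded in $\St(\R)$. The functions $h_n(y_n)$ are bounded in $L^1\dot H^1$, and $\Dt Y_n$ is bounded in $L^\infty\dot H^{-1}$. By \eqref{ls2} and the Aubin-Lions lemma we may assume that $Y_n\to Y$ in $L^2_{loc}(\R;H^1_{loc})$ and a.e. Then $\nabla h_n(y_n)\rightharpoonup\nabla h(y)$ in $L^2(\R;L^{6/5})$. Since $e^{is\Delta}\psi\in L^2(\R;L^6)$ for $\psi\in L^2$, we may pass to the weak limit in Duhamel's formula and get
\[
Y(t)=-i\int_{s_\infty}^te^{i(t-s)\Delta}h(y(s))\,ds .
\]
Splitting $\R$ into finitely many intervals with small $\|Y\|_Z$ and using \eqref{nl}, we conclude that $Y=0$.

Now $V+Y_n$ solves the equation with non-linearity $h_n$ up to an error which tends to zero in $\Er(\R)$. Indeed, $h_n(v)\to h(v)$ in $\Er(\R)$, and
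\[
\|h_n(v+y_n)-h_n(v)-h_n(y_n)\|_\Er\le C\big\||y_n||\nabla v|+|v||\nabla y_n|\big\|_{L^5L^{15/8}} .
\]
Here we approximate $v$ in $L^{10}L^{10}$, and $\nabla v$ in $L^{10}L^{30/13}$, by bounded functions with compact support. The right-hand side then tends to zero, since $Y_n$ tends to zero in $L^2_{loc}H^1_{loc}$ and is bounded in $L^\infty\dot H^1$. By Lemma \ref{loc}, $U_n$ is bounded in $\St(\R)$, a contradiction.

Thus $R_n\to0$ along a subsequence. If $s_\infty=\pm\infty$, then \eqref{small} bounds $U_n$ on the half-line between $s_n$ and $s_\infty$, which is impossible. So $s_n\equiv0$ and the claim is proved.

By the definition of $E_c$ there is a sequence as in the claim: take solutions with energy at most $E_c+1/n$ and $Z$-norm at least $n$, and shift the time. After rescaling, $U_n(0)\to\phi$ and $h_n\to h$. The solution $U$ with data $(\phi,h)$ has energy at most $E_c$. By continuous dependence, its $Z$-norm is infinite in both time directions. So the claim applies to $U(t_n+\cdot)$ for any $t_n\in I$.

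Finally, choose $B(x(t),\lambda(t))$ so that it carries half of $\int|\nabla U(t)|^2dx$ and no ball of the same radius carries more. Along a sequence converging in $\dot H^1\setminus\{0\}$, such balls have bounded centres and radii bounded above and below. Therefore the normalized orbit is precompact in $\dot H^1\setminus\{0\}$.
\end{proof}

For a compact solution there are $\delta,C>0$, depending only on $\K$ and $C_0$, such that $J_t:=[t-\delta\lambda(t)^2,t+\delta\lambda(t)^2]\subset I$ and
\begin{equation}\label{lc}
C^{-1}\lambda(t)\le\lambda(s)\le C\lambda(t),\qquad |x(s)-x(t)|\le C\lambda(t)\qquad\text{for } s\in J_t .
\end{equation}
Indeed, by continuous dependence the solutions with data in $\K\times\N$ exist on a common interval $[-\delta,\delta]$ and form a compact subset of $\St([-\delta,\delta])$. Their values form a compact subset of $\dot H^1\setminus\{0\}$. A dilation and translation which maps one of these values into $\K$ must have bounded parameters, and this is \eqref{lc}.

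\section{Non-concentration: a Morawetz estimate along the trajectory}\label{s4}
In this section we show that a compact solution must spread at the self-similar rate. We begin with the multiplier. Matrices are measured in the operator norm.

\begin{lemma}\label{weight}
For every $\eb\in(0,1)$ there is $\theta\in(0,1)$ with the following property. For every finite union $\Omega\subset\R^3$ of open balls there is a Lipschitz field $X:\R^3\to\R^3$ such that:

1. $\|X\|_\infty\le C|\Omega|^{1/3}$ with an absolute constant $C$, and $\|DX\|_\infty\le2$;

2. for every ball $B(x_0,r)\subset\Omega$ there is a symmetric matrix $\mathsf A$ with $0\le\mathsf A\le \mathrm{Id}$ and $\tr\mathsf A\ge\frac12$ such that $|DX-\mathsf A|\le\eb$ a.e.\ in $B(x_0,\theta r)$.
\end{lemma}
\begin{proof}
We use the classical theory of Alexandrov solutions, see \cite[Chapter 2]{Fig}. For a ball $B$ and a bounded $m\ge0$, there is a unique convex $\psi\in C(\bar B)$ vanishing on $\partial B$ such that $\det D^2\psi=m$. This means that $|\partial\psi(E)|=\int_Em$ for Borel sets $E\subset B$. A larger $m$ gives a smaller $\psi$. If uniformly bounded densities converge in $L^1$, the solutions converge uniformly.

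\emph{Step 1. A Monge-Amp\`ere equation.} Take a continuous $\rho$ with $0\le\rho\le1$, $\rho=1$ on $\Omega$ and $|\operatorname{supp}\rho|\le2|\Omega|$. Let $B=B_D$, where $D$ is large and $\Omega\subset B_{D/4}$. Let $\mathcal C$ be the set of convex functions on $\bar B$ with $\frac12(|p|^2-D^2)\le\psi(p)\le0$. They are $D$-Lipschitz, so $\mathcal C$ is a compact convex subset of $C(\bar B)$. Map $\psi\in\mathcal C$ to the Alexandrov solution with density $\rho(p+\nabla\psi(p))$. By comparison, the image lies in $\mathcal C$. The map is continuous, since uniform convergence of convex functions implies a.e.\ convergence of their gradients. Schauder's theorem gives $\psi\in\mathcal C$ with
\begin{equation}\label{MA}
\det D^2\psi=\rho(p+\nabla\psi(p))\quad\text{in }B .
\end{equation}
By monotonicity of $\nabla\psi$, the map $p\mapsto p+\nabla\psi(p)$ has a 1-Lipschitz inverse. Therefore $|\partial\psi(B)|\le|\operatorname{supp}\rho|\le2|\Omega|$. On the other hand, $\partial\psi(B)$ contains the ball of radius $\|\psi\|_\infty/(2D)$ about the origin. So $\|\psi\|_\infty\le CD|\Omega|^{1/3}$. By convexity, $\psi$ is $\ell$-Lipschitz on $B_{D/2}$ with $\ell=C|\Omega|^{1/3}$ independent of $D$. We take $D\ge4\ell$ and extend $\psi|_{B_{D/2}}$ to a convex $\ell$-Lipschitz function on $\R^3$, still denoted by $\psi$.

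\emph{Step 2. Bounding the Hessian.} Let $X_0$ be the gradient of the Moreau envelope $\min_p\{\psi(p)+\frac12|x-p|^2\}$. The minimum is attained at $p(x)=x-X_0(x)$, and
\[
X_0(x)\in\partial\psi(p(x)),\qquad |X_0|\le\ell,\qquad 0\le DX_0\le\mathrm{Id}\ \text{ a.e.},
\]
with $DX_0$ symmetric. In particular $p(\Omega)\subset B_{D/2}$. We claim that
\begin{equation}\label{tr}
\tr DX_0\ge\tfrac12\quad\text{a.e.\ in }\Omega .
\end{equation}
Otherwise $\det Dp=\det(\mathrm{Id}-DX_0)>\frac18>\det DX_0$ on a set $E\subset\Omega$ of positive measure. By the area formula, $\psi$ is differentiable at $p(x)$ for a.e.\ $x\in E$. Shrinking $E$, we may assume that $E$ is compact and that this holds for all $x\in E$. Then $x=p(x)+\nabla\psi(p(x))$ on $E$. Hence $p$ is injective on $E$, the density in \eqref{MA} equals $1$ on $p(E)$, and $\partial\psi(p(E))=X_0(E)$. This gives the contradiction
\[
\tfrac18|E|<|p(E)|=|\partial\psi(p(E))|=|X_0(E)|<\tfrac18|E| .
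\]

\emph{Step 3. Smoothing at a variable scale.} Let $\eta_s$ be a standard non-negative mollifier supported in $B_s$. Put $s(x):=\frac\eb2\operatorname{dist}(x,\R^3\setminus\Omega)$ and
\[
X(x):=\int X_0(x-s(x)z)\,\eta_1(z)\,dz .
\]
Then $|X|\le\ell$ and $X$ is $(1+\eb/2)$-Lipschitz. For $x\in\Omega$ put $\mathsf A(x):=(DX_0*\eta_{s(x)})(x)$. Since $|\partial_s(X_0*\eta_s)|\le1$, we have $|DX-\mathsf A|\le\eb/2$ a.e.\ in $\Omega$. By \eqref{tr}, $0\le\mathsf A(x)\le\mathrm{Id}$ and $\tr\mathsf A(x)\ge\frac12$. The derivatives of $DX_0*\eta_s$ in $x$ and $s$ are bounded by $C/s$. Hence, if $B(x_0,r)\subset\Omega$ and $\theta\le\frac12$, then $|\mathsf A(x)-\mathsf A(x_0)|\le C\theta/\eb$ on $B(x_0,\theta r)$. It remains to take $\theta=c\eb^2$.
\end{proof}

The usual stress tensor of \eqref{NLS} contains second derivatives of $|U|^2$, which are not integrable for $U\in\dot H^1$. We replace it by an integrable tensor, at the price of a correction to the momentum. For $a\in\dot H^{-1}$ and $b\in\dot H^1$, define the function
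\[
\Gamma(a,b):=-2\re\int_0^\infty e^{s\Delta}a\;\overline{\Delta e^{s\Delta}b}\;ds .
\]
The Cauchy-Schwarz inequality in $(s,x)$ and Plancherel's theorem give
\begin{equation}\label{G1}
\|\Gamma(a,b)\|_1\le\|a\|_{\dot H^{-1}}\|b\|_{\dot H^1},\qquad \int\Gamma(a,b)\,dx=(a,b).
\end{equation}
For $a,b\in\dot H^1\cap\dot H^{-1}$, integrating $\partial_s\re(e^{s\Delta}a\,\overline{e^{s\Delta}b})$ over $s>0$, we also get
\begin{equation}\label{G2}
\Gamma(a,b)+\Gamma(b,a)=2\re(a\bar b).
\end{equation}
Clearly $\Gamma(ia,b)=-\Gamma(a,ib)$. We set
\[
T_{jk}[U]:=2\re(\partial_jU\,\partial_k\bar U)+\delta_{jk}\big(\Gamma(-\Delta U+h(u),U)-|\nabla U|^2-2H(u)\big).
\]
The map $(U,h)\mapsto T$ is continuous from $\dot H^1\times\N$ to $L^1$. Under \eqref{scal}, $T$ becomes $\lambda^3T(x_0+\lambda\,\cdot)$. By \eqref{G1} and \eqref{h}, for every unit vector $e$,
\begin{equation}\label{pos}
\int T_{jk}[U]e_je_k\,dx=2\|e\cdot\nabla U\|_2^2+\int(uh(u)-2H(u))\,dx\ge2\|e\cdot\nabla U\|_2^2 .
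\end{equation}

\begin{lemma}\label{mor}
Let $U$ solve \eqref{NLS} on $[0,1]$, let $X$ be a bounded Lipschitz field and $\kappa>0$. Put $V:=P_{>\kappa}U$ and
\begin{gather*}
M(t):=(iV,X\cdot\nabla V)+\frac12\int\dv X\;\Gamma(iV,V)\,dx,\\
\omega:=\sup_{t\in[0,1]}\big(\|P_{\le\kappa}U\|_{\dot H^1}+\|P_{\le\kappa}\Dt U\|_{\dot H^{-1}}\big).
\end{gather*}
Then, with $C$ depending only on $C_0$ and the energy,
\[
\Big|M(1)-M(0)-\int_0^1\!\!\int\partial_jX_k\,T_{jk}[U]\,dx\,dt\Big|\le C\big(\kappa\|X\|_\infty+\omega\|DX\|_\infty\big).
\]
\end{lemma}
\begin{proof}
We have $i\Dt V=-\Delta V+G$, where $G=P_{>\kappa}h(u)\in L^2L^2$. The following computation is made for $P_{\le N}V$. Its time-integrated form passes to the limit $N\to\infty$ by \eqref{G1}. Let $b=\dv X$. Integration by parts and \eqref{G2} give
\begin{gather*}
\frac d{dt}(iV,X\cdot\nabla V)=2(i\Dt V,X\cdot\nabla V)+(i\Dt V,bV),\\
\tfrac12\Dt\Gamma(iV,V)=\tfrac12\big(\Gamma(i\Dt V,V)-\Gamma(V,i\Dt V)\big)=\Gamma(i\Dt V,V)-\re(i\Dt V\,\bar V).
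\end{gather*}
The term $(i\Dt V,bV)$ thus cancels in $M'$, and
\[
M'=2\int\partial_jX_k\re(\partial_jV\partial_k\bar V)\,dx+\int b\,\big(\Gamma(i\Dt V,V)-|\nabla V|^2\big)\,dx+2(G,X\cdot\nabla V).
\]
By \eqref{G1}, replacing $V$ by $U$ in the two integrals costs at most $C\omega\|DX\|_\infty$. Finally, for a.e.\ $t$,
\[
(G,X\cdot\nabla V)=-\int bH(u)\,dx-(h(u),X\cdot\nabla P_{\le\kappa}u)-(P_{\le\kappa}h(u),X\cdot\nabla v).
\]
The last two terms are at most $C\kappa\|X\|_\infty$ in modulus, because $\|h(u)\|_{6/5}\le C$, $\|\nabla P_{\le\kappa}u\|_6\le C\kappa\|\nabla u\|_2$ and $\|P_{\le\kappa}h(u)\|_2\le\kappa\|h(u)\|_{\dot H^{-1}}$.
\end{proof}

We can now prove the non-concentration estimate.

\begin{proposition}\label{nonc}
For a compact solution there is $C$ such that
\begin{equation}\label{key}
t_1-t_0\le C\big(\lambda(t_0)^2+\lambda(t_1)^2\big)\qquad\text{for all } t_0<t_1\text{ in }I .
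\end{equation}
\end{proposition}
\begin{proof}
All constants below depend only on $\K$ and $C_0$, which are not affected by \eqref{scal}. So we may assume that $[t_0,t_1]=[0,1]$, and we must bound $\max\{\lambda(0),\lambda(1)\}$ from below. We may also assume that $\lambda(0)\le1$. Then $\lambda\le C$ on $[0,1]$: if $\delta\lambda(t)^2\ge1$, then $0\in J_t$ and \eqref{lc} applies.

The tensors $T[\phi]$ with $(\phi,h)\in\K\times\N$ form a compact subset of $L^1$. A non-zero $\phi\in\dot H^1$ cannot be constant in any direction. Hence \eqref{pos} gives $c_0>0$, and for each $\eb>0$ a radius $R\ge1$, such that for all $t$
\begin{equation}\label{tight}
\int T[U(t)]\,dx\ge c_0\,\mathrm{Id},\qquad \|T[U(t)]\|_1\le C,\qquad \int_{|x-x(t)|>R\lambda(t)}|T[U(t)]|\,dx\le\eb .
\end{equation}
Let $\theta=\theta(\eb)$ be given by Lemma \ref{weight}. Choose a minimal finite cover of $[0,1]$ by interiors of intervals $J_{\tau_j}$, $\tau_j\in[0,1]$. No point is covered more than twice. So $\sum\lambda(\tau_j)^2\le C$, and hence $\sum\lambda(\tau_j)^3\le C$. By \eqref{lc}, the set
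\[
\Omega:=\bigcup_jB\big(x(\tau_j),CR\theta^{-1}\lambda(\tau_j)\big)
\]
contains $B(x(t),R\theta^{-1}\lambda(t))$ for every $t\in[0,1]$. Moreover $|\Omega|\le C(R/\theta)^3$.

Let $X$ be the field of Lemma \ref{weight}. For each $t$, $DX$ is $\eb$-close on $B(x(t),R\lambda(t))$ to a constant matrix $\mathsf A\ge0$ with $\tr\mathsf A\ge\frac12$. So \eqref{tight} yields
\[
\int\partial_jX_k\,T_{jk}[U(t)]\,dx\ge\frac{c_0}2-C\eb\ge\frac{c_0}4,
\]
once $\eb$ is fixed small enough. This fixes $R$ and $\theta$, and so $\|X\|_\infty\le C$.

The pairs $(\phi,-\Delta\phi+h(\re\phi))$ form a compact subset of $\dot H^1\times\dot H^{-1}$, and $\lambda\le C$. Therefore $\omega\to0$ as $\kappa\to0$, at a rate depending only on $\K$ and $C_0$. Fix $\kappa$ so small that Lemma \ref{mor} gives $M(1)-M(0)\ge c_0/8$. By \eqref{G1} and $\|V\|_{\dot H^{-1}}\le\kappa^{-1}\|V\|_2$, for every $N>\kappa$,
\[
|M(t)|\le C\|V(t)\|_2\le CN^{-1}+C\kappa^{-1}\sup_{\phi\in\K}\|P_{\le N\lambda(t)}\phi\|_{\dot H^1}.
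\]
With $N=\lambda(t)^{-1/2}$, the right-hand side tends to zero as $\lambda(t)\to0$. Thus $\lambda(0)$ and $\lambda(1)$ cannot both be small.
\end{proof}

\begin{corollary}\label{ss}
If a compact solution exists, then for some $h\in\N$ there are a solution $U$ on $(0,\infty)$ and a compact set $\K'\subset\dot H^1\setminus\{0\}$ such that
\begin{equation}\label{self}
t^{1/4}U(t,\sqrt t\,\cdot)\in\K'\qquad\text{for all }t>0 .
\end{equation}
\end{corollary}
\begin{proof}
Let $U$ be a compact solution. Since $J_t\subset I$, $\lambda(t)$ tends to zero at a finite endpoint of $I$. By \eqref{key}, $I$ is unbounded. Reversing and shifting time, we may assume that $[0,\infty)\subset I$. For large $t$, \eqref{key} gives $\lambda(t)^2\ge ct$. Then $0\notin J_t$ by \eqref{lc}, so $\lambda(t)^2\le t/\delta$. Summing \eqref{lc} along a geometric sequence of times, we get $|x(t)|\le C\sqrt t$. Thus \eqref{self} holds for large $t$ with a suitable $\K'$.

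Consider the solutions $n^{1/4}U(nt,\sqrt nx)$. Along a subsequence, their values at $t=1$ and their non-linearities converge. The limit solution satisfies \eqref{self} at all positive times of its lifespan. By uniform local existence on $\K'\times\N$, this lifespan contains $(0,\infty)$.
\end{proof}

\section{Absence of self-similar solutions}\label{s5}
For the equation with non-linearity $|U|^4U$, the regime \eqref{self} contradicts the conservation of mass. Here we use unique continuation, as was done for the wave equation in \cite{KM2}. We first gain some decay and regularity, in the spirit of \cite{KTV}. Then we apply the Appell transform, whose use in this context is explained in \cite{EKPV}.

\begin{proposition}\label{noss}
No solution of \eqref{NLS} satisfies \eqref{self}.
\end{proposition}
\begin{proof}
Let $U$ be such a solution. All rescalings $\mu^{1/4}U(\mu t,\sqrt\mu x)$ satisfy \eqref{self} with the same $\K'$. Hence any estimate with constants depending only on $\K'$ and $C_0$ may be rescaled. By continuous dependence, these rescalings form a precompact subset of $\St([\frac12,2])$. By \eqref{emb},
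\begin{equation}\label{tail}
\sup_{t>0}\|U\|_{\St([t,2t])}\le C,\qquad
\lim_{R\to\infty}\sup_{t>0}\int_t^{2t}\|U(s)\|^4_{L^\infty(|x|>R\sqrt s)}\,ds=0 .
\end{equation}
Further, $U(t)\rightharpoonup0$ as $t\to0$, and $\Dt U$ is bounded in $\dot H^{-1}$. Thus $\|U(t)\|_{\dot H^{-1}}\le Ct$ and
\begin{equation}\label{L2}
\|U(t)\|_2\le C\sqrt t .
\end{equation}

\emph{Step 1. Weighted estimates.} Let $m\ge1$. We claim that
\begin{equation}\label{wt}
\||x|^{m-1}\nabla U(t)\|_2\le Ct^{\frac{m-1}2}\ \ \forall t\quad\Longrightarrow\quad\||x|^mU(t)\|_2\le C't^{\frac{m+1}2}\ \ \forall t .
\end{equation}
Let $q(t):=\|\min\{|x|,n\}^mU(t)\|_2$. We use the equation and split the non-linear term at $|x|=R\sqrt t$. This gives
\[
q'\le Ct^{\frac{m-1}2}+CR^mt^{\frac{m+1}2}\|U\|_\infty^4+k(t)q,\qquad k(t):=C\|U(t)\|^4_{L^\infty(|x|>R\sqrt t)} .
\]
By \eqref{tail}, we can fix $R$ so that $\exp\int_s^tk\le2(t/s)^{1/4}$ for $s<t$. Since $q(s)\le C_n\sqrt s$, Gronwall's inequality from $s\to0$ gives
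\[
q(t)\le C\int_0^t(t/s)^{1/4}\big(s^{\frac{m-1}2}+s^{\frac{m+1}2}\|U(s)\|^4_\infty\big)\,ds\le Ct^{\frac{m+1}2}.
\]
Letting $n\to\infty$ proves \eqref{wt}. For $m=1$ we obtain $\||x|U(t)\|_2\le Ct$.

\emph{Step 2. Pointwise decay.} Now put $q(t):=\|\nabla U(t)\|_4$ and $a(t):=\|U(t)\|_8^4$, so that $\|\nabla h(u)\|_{4/3}\le Caq$. By \eqref{emb}, the norms $\|a\|_{L^4(t,2t)}$ and $\|q\|_{L^{8/3}(t,2t)}$ are bounded. Hence $\int_t^{2t}aq\le Ct^{3/8}$ and $\int_0^1aq\le C$. By \eqref{L2}, Duhamel's formula holds with zero data at $t=0$. The dispersive estimate gives
\[
q(t)\le C\int_0^t(t-s)^{-3/4}a(s)q(s)\,ds .
\]
By Fubini's theorem there is $t_0\in[\frac12,1]$ at which this integral is at most $C$. Therefore
\[
q\le C+\mathcal Tq\ \text{ on }(t_0,2),\qquad (\mathcal Tq)(t):=C\int_{t_0}^t(t-s)^{-3/4}a(s)q(s)\,ds .
\]
By precompactness, $a=a_1+a_2$ on $(\frac12,2)$ with $\|a_1\|_{L^4}\le\eb$ and $\|a_2\|_{L^\infty}\le C_\eb$. Equip $L^p(t_0,2)$, $p\in\{8/3,8\}$, with the norm $\|e^{-\mu t}\,\cdot\|_{L^p}$. By the Hardy-Littlewood-Sobolev and Young inequalities, $\mathcal T$ has norm at most $C\eb+C_\eb\mu^{-1/4}$ in both spaces. We make this at most $\frac12$. Iterating the inequality, we get $q\le\sum_{j\ge0}\mathcal T^jC$, and so $\|q\|_{L^8(1,2)}\le C$.

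For $t\in[1,2]$ and $r\le1$, Morrey's inequality and Step 1 give
\[
|U(t,x)|\le Cr^{1/4}q(t)+Cr^{-3/2}\langle x\rangle^{-1}.
\]
Taking $r=\langle x\rangle^{-4/7}$, we arrive at
\begin{equation}\label{pt}
\|\langle x\rangle^{1/7}U\|_{L^8(1,2;L^\infty)}\le C .
\end{equation}

\emph{Step 3. Regularity and improved decay.} By \eqref{pt}, $\langle x\rangle^{4/7}\nabla h(u)$ is bounded in $L^2((1,2)\times\R^3)$. Since $4/7>1/2$, the dual of \eqref{ls1} and rescaling give
\[
\|e^{-2it\Delta}U(2t)-e^{-it\Delta}U(t)\|_{\dot H^{3/2}}\le Ct^{-1/4}.
\]
By \eqref{self}, $P_{>\kappa}U(t)\to0$ in $\dot H^1$ as $t\to\infty$, for each $\kappa>0$. Summing over $t=2^j$, $j\ge0$, we get $\|U(1)\|_{H^{3/2}}\le C$. We cut off smoothly and interpolate with $\|U(1)\|_{L^2(|x|>R)}\le C/R$. This gives $\|\nabla U(1)\|_{L^2(|x|>R)}\le CR^{-1/3}$ for $R\ge1$. After rescaling and using \eqref{wt} with $m=5/4$, we have
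\begin{equation}\label{dec2}
\||x|^{1/4}\nabla U(t)\|_2\le Ct^{1/8},\qquad \||x|^{5/4}U(t)\|_2\le Ct^{9/8}.
\end{equation}

\emph{Step 4. Unique continuation.} Put $s=t/(1+t)\in(0,1)$, $z=x/(1+t)$ and
\[
\tilde U(s,z):=(1+t)^{3/2}e^{-\frac{i|x|^2}{4(1+t)}}U(t,x).
\]
Then $i\partial_s\tilde U+\Delta_z\tilde U=\mathcal V\tilde U$ with $|\mathcal V|\le C(1+t)^2|U|^4$. Since $ds=(1+t)^{-2}dt$, for $r>0$ we have
\[
\|\mathcal V\|_{L^1(0,1;L^\infty(z_1>r))}\le Cm(r),\qquad m(r):=\int_0^\infty\|U(t)\|^4_{L^\infty(x_1>r(1+t))}\,dt .
\]
The rescaled estimate \eqref{pt} gives $m(r)\le C\sum_{j\in\mathbb Z}(2^{|j|/2}r)^{-4/7}\le Cr^{-4/7}$. As $U(t)\in C_0(\R^3)$ for a.e.\ $t$, the function $m$ is continuous on $(0,\infty)$ by dominated convergence. By \eqref{dec2},
\begin{equation}\label{ext}
\|\tilde U(s)\|_{L^2(|z|>r)}\le C_r\frac{t^{9/8}}{(1+t)^{5/4}},\qquad
\|\nabla\tilde U(s)\|_{L^2(|z|>r)}\le C_r(1+t)^{7/8}=\frac{C_r}{(1-s)^{7/8}} .
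\end{equation}
Let $\chi=\chi(z_1)$ be smooth, equal to $0$ for $z_1\le r/2$ and to $1$ for $z_1\ge r$. By \eqref{ext}, $\Theta:=\chi\tilde U$ belongs to $C([0,1];L^2)$ and $\Theta(0)=\Theta(1)=0$. It solves
\[
i\partial_s\Theta+\Delta\Theta=\mathcal V1_{\{z_1>r\}}\Theta+G,\qquad G:=\mathcal V1_{\{z_1\le r\}}\Theta+[\Delta,\chi]\tilde U .
\]
The function $G$ is supported in $\{z_1\le r\}$. It belongs to $L^1L^2$, by \eqref{ext} and $m(r/2)<\infty$.

If $Cm(r)\le\eb_*$, part 4 of Proposition \ref{lin} gives $\|e^{\mu z_1}\Theta(s)\|_2\le C_re^{\mu r}$ for all $\mu>0$. Letting $\mu\to\infty$, we find that $\tilde U=0$ for $z_1>r$, that is, $m(r)=0$. So the continuous function $m$ tends to zero at infinity and takes no value in $(0,\eb_*/C]$. It therefore vanishes identically, and $U=0$ for $x_1>0$. In the same way $U=0$ for $x_1<0$. This contradicts $0\notin\K'$.
\end{proof}

Theorem \ref{model} follows from Proposition \ref{crit}, Corollary \ref{ss} and Proposition \ref{noss}.

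\section{The quintic CHO equation: global well-posedness and dissipativity}\label{s6}
From now on the assumptions of Theorem \ref{main} are in force.

\begin{definition}
An \emph{energy solution} of \eqref{CHO} on an interval $J$ is a distributional solution with $\xi_u\in C(J;\E)$. As in \cite{SZ1}, it is called a \emph{Strichartz solution} if also $u\in L^4_{loc}(J;L^\infty)$.
\end{definition}

With $w:=(-\Delta)^{-1}\Dt u$ and $U:=u+iw$, equation \eqref{CHO} becomes
\begin{equation}\label{CHOU}
i\Dt U+\Delta U=f(u)-g+w+\alpha(-\Delta)^{-1}u,
\end{equation}
where $(-\Delta)^{-1}u(t)=(-\Delta)^{-1}u(0)+\int_0^tw\,ds$. For a Strichartz solution the right-hand side lies in $L^1_{loc}\dot H^1$, so $U\in\St_{loc}$. The next lemma links \eqref{CHOU} with the model equation.

\begin{lemma}\label{split}
There is $C_0$ such that, for every $\eb\in(0,1]$,
\[
f(u)=h_\eb(u)-6\eb u^5+k_\eb(u),\qquad h_\eb\in\N,\quad k_\eb\in C^2_c(\R),\quad k_\eb(0)=0 .
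\]
\end{lemma}
\begin{proof}
Condition 1 of \eqref{f} gives $f(0)=0$ and $F\ge0$. By condition 4, there is $M\ge1$ such that $f(u)u-2F(u)\ge-\eb u^6$ for $|u|\ge M$. Let $\chi$ be smooth, even and non-decreasing on $\R_+$, with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Put $H_\eb(u):=\chi(u/M)(F(u)+\eb u^6)\ge0$ and $h_\eb:=H_\eb'$. Then
\[
uh_\eb-2H_\eb=\chi(u/M)(fu-2F+4\eb u^6)+\tfrac uM\chi'(\tfrac uM)(F+\eb u^6)\ge0 .
\]
Since $|F^{(j)}(u)|\le C|u|^{6-j}$ for $|u|\ge1$ and $j\le3$, we have $|h_\eb''(u)|\le C_0|u|^3$ with $C_0$ independent of $\eb$ and $M$. The remainder $k_\eb$ vanishes for $|u|\ge2M$.
\end{proof}

The energy estimate is the one of \cite{SZ1}; we recall it in the form needed below. Let $u$ be a Strichartz solution. We multiply \eqref{CHO} by $(-\Delta)^{-1}(\Dt u+\delta u)$. This is justified by frequency truncation, because $f(u)\in L^1_{loc}\dot H^1$. The result is
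\begin{equation}\label{en}
\frac d{dt}\Phi(\xi_u)+\beta\Phi(\xi_u)+\Psi(\xi_u)=(g,\Dt u+\delta u),
\end{equation}
where
\begin{gather*}
\Phi:=q_1+\int F(u)\,dx,\qquad \Psi:=q_2+\int\big(\delta f(u)u-\beta F(u)+\beta Ku^2\big)\,dx,\\
q_1:=\tfrac12\|\xi_u\|_\E^2+\delta(\Dt u,u)_{\dot H^{-1}}+\tfrac\delta2\|u\|^2_{\dot H^{-1}},\\
q_2:=(1-\delta)\|\Dt u\|^2_{\dot H^{-1}}+\delta\|u\|^2_{\dot H^1}+\alpha\delta\|u\|^2_{\dot H^{-1}}-\beta q_1-\beta K\|u\|_2^2 .
\end{gather*}
We fix a small $\delta>0$ and then a small $\beta\in(0,\delta/L]$. Then the quadratic forms $q_1,q_2$ are equivalent to $\|\xi_u\|_\E^2$, and both integrands are non-negative. Hence $\Phi'+\beta\Phi\le C\|g\|^2_{\dot H^1}$. Since $F(u)\le C(u^2+u^6)$,
\begin{equation}\label{endis}
\|\xi_u(t)\|_\E\le C(\|\xi_u(0)\|_\E+\|\xi_u(0)\|_\E^3)e^{-\beta t/2}+C\|g\|_{\dot H^1}.
\end{equation}

The next proposition is the estimate which \cite{SZ1} lacked in the critical case. We treat the lower order terms as a perturbation of the critical equation, as in \cite{TVZ}.

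\begin{proposition}\label{es}
Let $u$ be a Strichartz solution on an interval $J$ with $|J|\le1$. If $\|\xi_u\|_\E+\|g\|_{\dot H^1}\le E$ on $J$, then $\|U\|_{\St(J)}\le Q_1(E)$, where $Q_1$ is increasing and depends only on $f$ and $\alpha$.
\end{proposition}
\begin{proof}
Let $J'=[t_0,t_1]\subset J$. Let $U_1$ solve \eqref{NLS} with $h=h_\eb$ and $U_1(t_0)=U(t_0)$. By Theorem \ref{model}, $\|U_1\|_{\St(\R)}\le A$, where $A=A(E)$ \emph{does not depend on $\eb$}. By \eqref{CHOU} and Lemma \ref{split}, $U$ solves the same equation with an error $e$ such that
\[
\|e\|_{\Er(J')}\le C\eb\|U\|^5_{\St(J')}+C_\eb E|J'| .
\]
Choose first $\eb=\eb(E)$ and then $\tau=\tau(E)$ small. By Lemma \ref{loc}, if $|J'|\le\tau$ and $\|U\|_{\St(J')}\le A+2$, then $\|U\|_{\St(J')}\le A+1$. By continuity in $t_1$, the latter bound holds whenever $|J'|\le\tau$. It remains to sum over such intervals.
\end{proof}

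\begin{theorem}\label{gwp}
For every $\xi_0\in\E$, problem \eqref{CHO} has a global Strichartz solution. It satisfies \eqref{dis} and is the only energy solution. Moreover, if $u_1,u_2$ are solutions with data in a bounded set of $\E$, and $V=U_1-U_2$, then
\begin{equation}\label{lip}
\|\xi_v\|_{C(0,T;\E)}+\|V\|_{\St(0,T)}+\|f(u_1)-f(u_2)\|_{L^1(0,T;\dot H^1)}\le C_T\|\xi_v(0)\|_\E ,
\end{equation}
where $C_T$ depends on $T$ and the bounded set.
\end{theorem}
\begin{proof}
\emph{Existence.} Use Lemma \ref{split} with $\eb=1$. The part $h_1(u)-6u^5$ obeys \eqref{nl}, and
\[
\|k_1(u_1)-k_1(u_2)\|_{L^1(J;\dot H^1)}\le C\big(|J|+|J|^{3/4}\|U_2\|_{\St}\big)\|U_1-U_2\|_\St .
\]
The other terms of \eqref{CHOU} are affine in $U$ and gain a factor $|J|$. So Duhamel's map is a contraction on $\{\|U\|_\St\le C\|\xi_0\|_\E+1,\ \|U\|_W\le\eta\}$, if first $\eta$ and then $|J|$ are small. The imaginary part of \eqref{CHOU} is $\Dt u=-\Delta w$, so the fixed point is a local Strichartz solution. By \eqref{endis} and Proposition \ref{es}, the right-hand side of \eqref{CHOU} stays in $L^1\dot H^1$ up to any finite time. So $\xi_u$ has a limit there, and the solution is global.

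We may take $Q_1$ smooth. Then \eqref{dis} with $\gamma=\beta/2$ follows from \eqref{emb}, \eqref{endis} and the inequality
\[
Q_1(ae^{-\gamma t}+b)\le Q_1(2b)+Q_1(0)+2ae^{-\gamma t}\max_{[0,2a]}Q_1' .
\]

\emph{Lipschitz dependence.} Let $\nu(J):=\int_J(1+\|u_1\|^4_\infty+\|u_2\|^4_\infty)\,dt$. By H\"older's inequality,
\[
\|f(u_1)-f(u_2)\|_{L^1(J;\dot H^1)}\le C\nu\|\nabla v\|_{L^\infty L^2}+C\nu^{3/4}\|v\|_{L^4L^\infty}\|\nabla u_2\|_{L^\infty L^2}.
\]
By \eqref{dis}, $[0,T]$ splits into a bounded number of intervals with small $\nu$. The Strichartz estimate for \eqref{CHOU} on each of them gives \eqref{lip}.

\emph{Uniqueness.} We use the endpoint argument of \cite{CKSTT}. Let $u_1$ be the Strichartz solution and $u_2$ an energy solution. Suppose that $\xi_v(t_0)=0$. Then $v\in CH^1$, and $\zeta:=\im V\in C\dot H^1$ solves
\[
\Dt\zeta+\zeta+\alpha\int_{t_0}^t\zeta\,ds=\Delta v-f(u_1)+f(u_2)\in CH^{-1},\qquad\zeta(t_0)=0 .
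\]
Hence $\zeta\in C(H^{-1}\cap\dot H^1)$, and $V\in CH^1$. We have $|f(u_1)-f(u_2)|\le C(1+|u_1|^4)|v|+C|v|^5$. Let $J=[t_0,t_0+\tau]$, $\tau\le1$, and $d:=\|V\|_{L^\infty(J;L^2)}+\|V\|_{L^2(J;L^6)}<\infty$. The Strichartz estimate in $L^2$ gives
\[
d\le C\big(\tau+\|u_1\|^4_{L^4(J;L^\infty)}+\|v\|^4_{L^\infty(J;L^6)}\big)\,d .
\]
The bracket tends to zero with $\tau$, so $V=0$ on a right neighbourhood of $t_0$. By continuity, solutions with the same initial data coincide.
\end{proof}

\section{The global attractor}\label{s7}
Theorem \ref{gwp} defines a semigroup $S(t)\xi_0:=\xi_u(t)$ in $\E$. Recall that its global attractor is a compact set $\A\subset\E$ with $S(t)\A=\A$ which attracts every bounded set. It exists if the maps $S(t)$ are continuous, there is a bounded absorbing set, and the semigroup is asymptotically compact, see \cite{Te}. The last property means that $S(t_n)\xi_n$ is precompact whenever $\xi_n$ is bounded and $t_n\to\infty$. Every point of $\A$ then lies on a trajectory in $\A$ defined for all $t\in\R$.

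\begin{theorem}\label{attr}
The semigroup $S(t)$ has a global attractor $\A$ in $\E$.
\end{theorem}
\begin{proof}
In view of \eqref{dis} and \eqref{lip}, only asymptotic compactness has to be checked. As in \cite{SZ1}, we use the energy method \cite{Ball}. Let $u_n$ be the solution with $\xi_{u_n}(-t_n)=\xi_n$. By \eqref{dis}, $\xi_{u_n}$ is bounded in $\E$, and $u_n$ is bounded in $L^4L^\infty$ on unit intervals. By the equation, $\Dt^2u_n$ is bounded in $H^{-3}$. The Arzel\`a-Ascoli theorem in the weak topology gives a subsequence with $\xi_{u_n}(t)\rightharpoonup\xi_u(t)$ in $\E$ for every $t\in\R$. Then $u_n(t)\to u(t)$ in $L^5_{loc}$, so $u$ solves \eqref{CHO}. Also $u\in L^4_{loc}L^\infty$, so the right-hand side of \eqref{CHOU} is in $L^1_{loc}\dot H^1$. Thus $\xi_u$ is continuous, and $u$ is a bounded Strichartz solution on $\R$.

By \eqref{en},
\[
\Phi(\xi_{u_n}(0))=e^{-\beta t_n}\Phi(\xi_n)+\int_{-t_n}^0e^{\beta s}\big[(g,\Dt u_n+\delta u_n)-\Psi(\xi_{u_n})\big]\,ds .
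\]
The same identity holds for $u$ on $(-\infty,0)$, without the first term on the right. The functionals $\Psi$ and $\int F(u)\,dx$ are non-negative and, by Fatou's lemma, sequentially weakly lower semicontinuous. Therefore $\limsup\Phi(\xi_{u_n}(0))\le\Phi(\xi_u(0))$, and then $\limsup q_1(\xi_{u_n}(0))\le q_1(\xi_u(0))$. Since $q_1^{1/2}$ is an equivalent Hilbert norm, $S(t_n)\xi_n=\xi_{u_n}(0)$ converges strongly.
\end{proof}

\section{Smoothness and dimension of the global attractor}\label{s8}
Both remaining assertions follow from a single estimate for differences of trajectories, of the type used in \cite{CL}. We obtain it from local smoothing.

\begin{proposition}\label{sq}
There are $T,R,C$ such that the difference $v=u_1-u_2$ of any two solutions starting on $\A$ satisfies
\begin{equation}\label{squeeze}
\|\xi_v(T)\|_\E\le\tfrac14\|\xi_v(0)\|_\E+C\|v\|_{L^2((0,T)\times B_R)} .
\end{equation}
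\end{proposition}
\begin{proof}
By condition 1 of \eqref{f}, $c:=f'(0)\ge0$. The function $v$ solves \eqref{CHO} with the linear function $cv$ in place of $f$, and with $G:=cv-f(u_1)+f(u_2)$ in place of $g$. Identity \eqref{en} for this equation gives, for some $\gamma_1>0$,
\[
\|\xi_v(T)\|_\E\le Ce^{-\gamma_1T}\|\xi_v(0)\|_\E+C\|G\|_{L^1(0,T;\dot H^1)} .
\]
Fix $T$ so that $Ce^{-\gamma_1T}\le\frac18$. We have $|\nabla G|\le a|\nabla v|+b|v|$, where
\[
a:=C(|u_1|+|u_1|^4),\qquad b:=C(1+|u_1|^3+|u_2|^3)|\nabla u_2| .
\]
By \eqref{lip}, the solutions starting on $\A$ form a compact subset of $\St(0,T)$. So $a$ ranges over a compact subset of $L^1C_0$, and $b$ over a compact subset of $L^{4/3}L^2$. Both sets have finite $\eb$-nets consisting of bounded functions supported in $[0,T]\times B_R$, $R=R(\eb)$. Hence, for every $\eb'>0$,
\begin{align*}
\|G\|_{L^1\dot H^1}&\le C\eb\|V\|_\St+C_\eb\|v\|_{L^2H^1(B_R)}\\
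&\le C\eb\|V\|_\St+\eb'\|v\|_{L^2H^{3/2}(B_R)}+C_{\eb,\eb'}\|v\|_{L^2L^2(B_R)} .
\end{align*}
By \eqref{lip} and \eqref{ls2}, the first two terms are at most $(C_T\eb+C_{T,R}\eb')\|\xi_v(0)\|_\E$. We choose first $\eb$ and then $\eb'$ small.
\end{proof}

\begin{theorem}\label{smooth}
The attractor $\A$ is bounded in $\E_2$ and has finite fractal dimension in $\E$.
\end{theorem}
\begin{proof}
\emph{Step 1. Regularity in time.} Let $u$ be a complete trajectory in $\A$. Put $v:=u(\cdot+\tau)-u$ and $m:=\sup_{t\in\R}\|\xi_v(t)\|_\E$. We have $\|v\|_{\dot H^{-1}}\le C\tau$, so $\|v\|_2^2\le C\tau m$. Applying \eqref{squeeze} to all time shifts, we get $m\le m/4+C(\tau m)^{1/2}$. Thus $m\le C\tau$. It follows that $(\Dt u,\Dt^2u)$ is bounded in $L^\infty(\R;\E)$, uniformly on $\A$.

\emph{Step 2. Elliptic regularity.} For a.e.\ $t$,
\[
-\Delta u+f(u)=G:=g-(-\Delta)^{-1}(\Dt^2u+\Dt u+\alpha u),\qquad\|G\|_{\dot H^1}\le C .
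\]
Kato's inequality and $f(u)u\ge0$ give $(1-\Delta)|u|\le|G|+|u|$, and the right-hand side is bounded in $L^6$. The kernel of $(1-\Delta)^{-1}$ is positive and lies in $L^{6/5}$, so $\|u\|_\infty\le C$. Then $f(u)$ is bounded in $\dot H^1$, and so is $\Delta u$. Hence $\|\xi_u(t)\|_{\E_2}\le C$ for a.e.\ $t$. By weak lower semicontinuity this holds for all $t$.

\emph{Step 3. Dimension.} Let $\mathcal B\subset\A$ have diameter at most $d$. By \eqref{lip}, the differences of solutions starting in $\mathcal B$ have norm at most $Cd$ in $L^2(0,T;H^1(B_R))\cap H^1(0,T;H^{-1}(B_R))$. This space is compactly embedded in $L^2((0,T)\times B_R)$. So $\mathcal B$ splits into $N$ parts on each of which the last term of \eqref{squeeze} is at most $d/4$, with $N$ independent of $\mathcal B$ and $d$. Their images under $S(T)$ have diameter at most $d/2$. Since $S(T)\A=\A$, the attractor is covered, for each $k$, by $N^k$ sets of diameter at most $2^{-k}\operatorname{diam}\A$. Its fractal dimension is thus at most $\log_2N$.
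\end{proof}

Theorems \ref{gwp}, \ref{attr} and \ref{smooth} together prove Theorem \ref{main}.

\section{Generalizations and concluding remarks}\label{s9}
\begin{remark}
The damping is used in the existence proof only through the energy bound. Consider the defocusing energy-critical Boussinesq equation
\[
\Dt^2u-\Delta u+\Delta^2u=\Delta(u^5),\qquad x\in\R^3 .
\]
It is equivalent to $i\Dt U+\Delta U=u^5+u$, and its energy is conserved. The proofs of Proposition \ref{es} and Theorem \ref{gwp} therefore show that it is globally well-posed for arbitrary data in $H^1\times\dot H^{-1}$. The subcritical case is treated in \cite{CGS}.
\end{remark}

\begin{remark}
Condition 4 of \eqref{f} serves only to ensure the positivity \eqref{pos}. Given conditions 1--3, it can fail only if $f(u)/u^5$ oscillates at infinity. We do not know whether Theorem \ref{main} remains true without it.
\end{remark}

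\begin{remark}
Theorem \ref{model} is proved by contradiction, so the function $Q$ in \eqref{dis} is not explicit. Our uniqueness proof uses the continuity of $\xi_u$ in $\E$ and does not cover solutions which are merely in $L^\infty(0,T;\E)$. That question and the case of bounded domains, both raised in \cite{SZ1}, are not settled here.
\end{remark}

\end{document}
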